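# Spin sum rules for $T^f_{\bar c\bar s1}(2750)$ production in $B^+$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $B^+\to D^{(*)+}T^f_{\bar c\bar s1}(2750)$, treating this state as a $\bar DK^*$ molecule and $T^*_{\bar c\bar s0}(2870)$ as its $\bar D^*K^*$ partner. With a factorized weak vertex and at leading order in the heavy quark expansion, the production amplitudes of the two states obey two sum rules. These hold for any intermediate charm-strange spectrum, any vertex form factors, and both $K$ and $K^*$ exchange. We determine exactly which rates they allow. For a binding energy of 10 MeV, the LHCb data on the scalar state require the two branching fractions to add up to at least $(0.40\pm0.13)\times10^{-4}$. With the couplings of the existing meson loop estimate, they are $0.48\times10^{-4}$ and $1.37\times10^{-4}$. The variation of their sum with the cutoff falls from a factor of 6.3 to a factor of 1.2.

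## I. INTRODUCTION

The LHCb Collaboration discovered the scalar $T_0\equiv T^*_{\bar c\bar s0}(2870)^0$ in $B^+\to D^+D^-K^+$ [1] and confirmed it in $B^+\to D^{*+}D^-K^+$ [2]. The measured rates are [2]

$$
\begin{aligned}
\mathcal B(B^+\to D^+T_0)\,\mathcal B(T_0\to D^-K^+)&=(1.2\pm0.5)\times10^{-5},\\
\mathcal B(B^+\to D^{*+}T_0)\,\mathcal B(T_0\to D^-K^+)&=(4.5\pm1.3)\times10^{-5},
\end{aligned}\tag{1}
$$

where we have combined and symmetrized the errors. The mass of $T_0$ suggests an isoscalar $\bar D^*K^*$ molecule [3].

Heavy quark spin symmetry then points to a $\bar DK^*$ partner with $J^P=1^+$ [4], which we denote by $T_1\equiv T^f_{\bar c\bar s1}(2750)$. It should decay mainly to $\bar D^*K$ and $\bar DK\pi$ [5]. A $1^+$ component at 2750 MeV improves the LHCb fit to $B^+\to D^+D^{*-}K^+$, although the collaboration does not claim a resonance [2].

Yu, Wu, Yue and Chen [6] estimated $T_1$ production from triangle loops with five charm-strange mesons and $K^*$ exchange. For a binding energy $E_b=10$ MeV they found

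$$
\mathcal B(B^+\to D^+T_1)=0.66^{+0.63}_{-0.47}\times10^{-4},\qquad
\mathcal B(B^+\to D^{*+}T_1)=1.88^{+1.82}_{-1.28}\times10^{-4}.\tag{2}
$$

The errors come from varying a cutoff parameter $\alpha$ between 0.5 and 1.5, a range set by convention. The calculation omits kaon exchange. It also omits the heavier $c\bar s$ states, such as the new $D_{s1}(2933)$ [7], although the loop probes $c\bar s$ masses near 3.1 GeV.

Related work has mostly concerned $T_0$. Kaon and $K^*$ loops were studied in Refs. [8–10], and Ref. [9] calibrated $\alpha$ on the first rate in Eq. (1) to predict the other $\bar D^*K^*$ states. Isospin relations were derived in Ref. [11]. Relative production rates of such molecules were estimated by Fierz rearrangement and QCD sum rules in Ref. [12]. We borrow the separation of long and short distances from Braaten and Kusunoki [13]. The combination of factorization with heavy quark symmetry [14] is familiar from $B\to\bar D^{(*)}D_s^{(*)}$ [15].

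The new result here is a relation between the $T_1$ and $T_0$ amplitudes that holds for every loop of either kind. It lets Eq. (1) take the place of the cutoff. We derive it and its consequences in Sec. II, give the branching fractions in Sec. III, and summarize in Sec. IV.

## II. THEORETICAL FRAMEWORK

### A. Effective vertices

Let $H=D^+$ or $D^{*+}$. We consider all loops of the form

$$B^+\to\bar D^{(*)0}(c\bar s),\qquad (c\bar s)\to HK^{(*)0},\qquad \bar D^{(*)0}K^{(*)0}\to T,$$

with an arbitrary $c\bar s$ system. We make three assumptions.

1. The weak vertex factorizes into the $B^+\to\bar D^{(*)0}$ transition and the current that creates the $c\bar s$ pair, as in Ref. [6].
2. The heavy quarks are treated at leading order in their inverse masses, at fixed hadron velocities.
3. $T_1$ and $T_0$ are pure isoscalar $S$-wave $\bar DK^*$ and $\bar D^*K^*$ molecules. In the region probed by the loop, their radial wave functions are a common function times $\sqrt{N_1}$ and $\sqrt{N_0}$.

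The proportionality in the third assumption holds at leading order in the weak binding expansion [13]. We write $\rho=N_1/N_0$.

In the rest frame of $H$, the $B^+$ and $T$ move along $+z$ with rapidities $\eta$ and $\theta$, where

$$
\cosh\theta=\frac{m_B^2-m_H^2-m_T^2}{2m_Hm_T},\qquad m_B\sinh\eta=m_T\sinh\theta .\tag{3}
$$

We define $\phi=(\theta+\eta)/2$ and $\delta=(\theta-\eta)/2$. By assumption 2, the anticharmed meson has the velocity $v_T$ of the molecule for every loop momentum. Its weak current is [14]

$$
\begin{aligned}
h^\mu_{\bar D}&\propto\xi\,(v_B+v_T)^\mu,\\
h^\mu_{\bar D^*}&\propto\xi\left[(1+w)\epsilon^{*\mu}-(\epsilon^*\!\cdot v_B)v_T^\mu+i\varepsilon^{\mu\nu\alpha\beta}\epsilon^*_\nu v_{B\alpha}v_{T\beta}\right].
\end{aligned}\tag{4}
$$

Here $w=\cosh2\delta$ and $\xi$ is the Isgur–Wise function. The sign of the last term favors positive $\bar D^*$ helicity, as $V-A$ requires. After removing the common factor $2\xi\cosh\delta$, the currents are

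- $(\cosh\phi,0,0,\sinh\phi)$ for $\bar D$,
- $(\sinh\phi,0,0,\cosh\phi)$ for a longitudinal $\bar D^*$,
- $e^{\pm\delta}(0,\vec\epsilon^{\,*}_\pm)$ for a $\bar D^*$ of helicity $\pm1$.

For a static charm field $Q$, the operator $h_\mu\bar c\gamma^\mu(1-\gamma_5)s$ is proportional to $Q^\dagger\Gamma s_L$, with $\Gamma=h^0+\vec h\cdot\vec\sigma$. The three cases above combine into

$$
\Gamma(\mathcal D)=U_\eta\,\mathcal D\,U_\theta,\qquad U_y=e^{y\sigma_3/2}.\tag{5}
$$

Here $\mathcal D=1$ for $\bar D$ and $\mathcal D=\vec\epsilon^{\,*}\!\cdot\vec\sigma$ for $\bar D^*$, with $\vec\epsilon$ the rest-frame polarization. The right index of $\mathcal D$, which is boosted with $v_T$, is the $\bar c$ spin. The left index is the spectator spin.

We define $\mathcal H$ for $D^+$ and $D^{*+}$ in the same way. Spin symmetry of the $c$ quark gives, for any light meson state $X$,

$$
\langle HX|Q^\dagger\Gamma s_L|0\rangle=\sqrt{m_H}\;\tfrac12\,\mathrm{tr}[\mathcal H\,\Gamma\,L(X)].\tag{6}
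$$

The $2\times2$ matrix $L(X)$ is independent of $\mathcal H$ and $\Gamma$. It contains every intermediate $c\bar s$ state, with its couplings and form factors. We leave it arbitrary.

For kaon exchange we also need the conversion of $\bar D^{(*)}K(\vec k)$ into $S$-wave $\bar D^{(*)}K^*$. Let $j$ be the Cartesian $K^*$ polarization in the $T$ frame. The conversion leaves the $\bar c$ spin unchanged, so it is a matrix $O_j(\vec k)$ acting on the spectator spin. This matrix is a vector under rotations, and parity makes it even in $\vec k$. Therefore

$$
O_j=f_1(|\vec k|)\,\sigma_j+f_2(|\vec k|)\,k_j\,\vec\sigma\cdot\vec k=\sigma_l\,o_{lj},\qquad o_{lj}=o_{jl}.\tag{7}
$$

### B. Decay amplitudes

The matrix $\Gamma$ is constant, so it comes out of the loop integral. For $K^*$ exchange, integrating $L(K^*)$ against the wave function leaves three matrices $L_j$.

For kaon exchange, the sum over the intermediate $\bar D$ and $\bar D^*$ runs over the complete set $\{1,\sigma_i\}$. It replaces $\Gamma(\mathcal D)$ by $\Gamma(O_j\mathcal D)$. Integrating $o_{lj}L(K)$ then leaves matrices $L_{lj}=L_{jl}$.

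The matrix amplitude for producing the constituents $(\mathcal D,K^*_j)$ is thus

$$
\mathsf M_j(\mathcal D)=U_\eta\Big[\mathcal D\,U_\theta L_j+\sum_l\sigma_l\,\mathcal D\,U_\theta L_{lj}\Big].\tag{8}
$$

The $T_1$ amplitude with polarization $j$ is $\mathsf A_j=\mathsf M_j(1)$. The $T_0$ amplitude is the spin singlet $\mathsf S=\sum_j\mathsf M_j(\sigma_j)/\sqrt3$. Physical amplitudes follow by taking $\frac12\mathrm{tr}[\mathcal H\,\cdot\,]$.

Since $L_{lj}$ is symmetric, $\sigma_l\sigma_j$ may be replaced by $\sigma_j\sigma_l$ in $\mathsf S$. Comparison with $\mathsf A_j$ then gives

$$
\sqrt3\,\mathsf S=\sum_jU_\eta\sigma_jU_\eta^{-1}\,\mathsf A_j .\tag{9}
$$

All the unknown matrices have dropped out.

Invariance under rotations about $z$ implies

$$
\mathsf A_3=A_P+A_L\sigma_3,\qquad \mathsf A_{1,2}=\mathrm{diag}(A_+,A_-)\,\sigma_{1,2},\qquad \mathsf S=S_P+S_V\sigma_3 .\tag{10}
$$

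Here $A_P$ describes $D^+T_1$, and $A_L,A_\pm$ describe $D^{*+}T_1$ with $J_z(D^{*+})=0,\pm1$. The amplitudes $S_P$ and $S_V$ describe $D^+T_0$ and $D^{*+}T_0$.

For $j=1,2$ we have $U_\eta\sigma_jU_\eta^{-1}=e^{\eta\sigma_3}\sigma_j$, and conjugation by $\sigma_j$ exchanges the two diagonal entries. Equation (9) therefore reads

$$\sqrt3\,\mathsf S=A_L+A_P\sigma_3+2\,\mathrm{diag}(e^\eta A_-,e^{-\eta}A_+).$$

Its two components are the sum rules

$$
\boxed{\begin{aligned}
\sqrt3\,S_P&=A_L+e^{\eta}A_-+e^{-\eta}A_+,\\
\sqrt3\,S_V&=A_P+e^{\eta}A_--e^{-\eta}A_+ .
\end{aligned}}\tag{11}
$$

### C. Allowed rates

Up to a common constant, each branching fraction is $N_T\,\omega$ times the sum of its squared amplitudes. The kinematic weight is

$$
\omega=p\,m_Hm_T\,\xi^2\cosh^2\delta,\qquad p=m_H\sinh\eta .\tag{12}
$$

It is the same for all four channels in the symmetry limit. We define the reduced rates

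$$X_P=|A_P|^2,\qquad X_V=|\mathbf A|^2,\qquad Y_{P,V}=|S_{P,V}|^2,\qquad \mathbf A=(A_L,A_-,A_+).$$

Let $C=\cosh2\eta$ and $\tau=2\sinh2\eta/(1+2C)$. The vectors

$$\mathbf n=(1,e^\eta,e^{-\eta}),\qquad \mathbf n'=(0,e^\eta,-e^{-\eta})-\tau\mathbf n$$

are orthogonal, with squared lengths $1+2C$ and $(4+2C)/(1+2C)$. The sum rules state that

$$\mathbf n\cdot\mathbf A=\sqrt3S_P,\qquad \mathbf n'\!\cdot\mathbf A=\sqrt3S_V-A_P-\sqrt3\tau S_P .$$

The three terms of the last expression have moduli $\ell_1=\sqrt{3Y_V}$, $\ell_2=\sqrt{X_P}$ and $\ell_3=\tau\sqrt{3Y_P}$. Over all phases, the smallest modulus of their sum is $d=\max\{0,\,2\max_i\ell_i-\sum_i\ell_i\}$. Hence

$$
X_V\ \ge\ \frac{3Y_P}{1+2C}+\frac{1+2C}{4+2C}\,d^2 .\tag{13}
$$

This condition is also sufficient. Choose the minimizing phases, and put any excess of $X_V$ into the component of $\mathbf A$ orthogonal to both vectors. The resulting amplitudes arise from $L_j=e^{-\phi\sigma_3}\mathsf A_j$ and $L_{lj}=0$. Equation (13) is therefore the complete constraint that the symmetry places on the four rates. In particular, no upper limit on $T_1$ production follows from it.

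To bound the total rate, add and subtract the sum rules:

$$\sqrt3(S_P\pm S_V)=(A_L\pm A_P)+2e^{\pm\eta}A_\mp .$$

The Cauchy–Schwarz inequality gives

$$3|S_P\pm S_V|^2\le(2+4e^{\pm2\eta})\left(\tfrac12|A_L\pm A_P|^2+|A_\mp|^2\right).$$

The last factors for the two signs add up to $X_P+X_V$. Since $\eta>0$, the resulting bound is weakest when $S_P$ and $S_V$ are in phase. Thus

$$
X_P+X_V\ \ge\ \frac32\left[\frac{(\sqrt{Y_V}+\sqrt{Y_P})^2}{1+2e^{2\eta}}+\frac{(\sqrt{Y_V}-\sqrt{Y_P})^2}{1+2e^{-2\eta}}\right].\tag{14}
$$

The two Cauchy–Schwarz steps involve independent variables, so equality can be attained.

## III. NUMERICAL RESULTS AND DISCUSSIONS

### A. Coupling constants

We take $m_{T_1}=2.750$ GeV and $m_{T_0}=2.866$ GeV, which correspond to binding energies of 10 and 36.5 MeV. The other masses are from Ref. [16], and we use $\xi=[2/(1+w)]^2$. The kinematics are listed in Table I.

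**TABLE I.** Rapidities and kinematic weights.

| Channel | $\eta$ | $\theta$ | $\omega$ (GeV³) |
|---|---|---|---|
| $D^+T_1$ | 0.631 | 1.075 | 5.60 |
| $D^{*+}T_1$ | 0.536 | 0.936 | 5.55 |
| $D^+T_0$ | 0.580 | 0.970 | 5.48 |
| $D^{*+}T_0$ | 0.478 | 0.820 | 5.27 |

We evaluate $\rho$ with the form factor of Ref. [6],

$$\mathcal F=\frac{m_{K^*}^2-\Lambda^2}{q_{K^*}^2-\Lambda^2},\qquad \Lambda=m_{K^*}+\alpha\times0.22\ \text{GeV}.$$

Let $\mu$ be the reduced mass of the constituents and $\gamma=\sqrt{2\mu E_b}$. At the $\bar D^{(*)}$ pole, and for small internal momentum $k$, one has $q_{K^*}^2-m_{K^*}^2=-(m_{K^*}/\mu)(k^2+\gamma^2)$. It follows that

$$\mathcal F=\frac{\chi^2-\gamma^2}{k^2+\chi^2},\qquad \chi^2=\gamma^2+\frac{\mu(\Lambda^2-m_{K^*}^2)}{m_{K^*}} .$$

At leading order in $k$, every $K^*$ loop is proportional to $gI$, where $g$ is the molecular coupling and

$$
I=8\pi\int\frac{d^3k}{(2\pi)^3}\frac{\mathcal F^2}{k^2+\gamma^2}=\frac{(\chi-\gamma)^2}{\chi}.\tag{15}
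$$

Table II compares $g^2I^2$ with the full loop calculation of Ref. [6]. They agree within 7% while the rate changes by a factor of eight. This supports collecting the cutoff and binding dependence in the single factor $N_T$.

**TABLE II.** Values of $g^2I^2$, normalized at $E_b=10$ MeV and $\alpha=1$. The summed branching fractions of Ref. [6], normalized in the same way, are in parentheses.

| $E_b$ (MeV) | $g$ (GeV) [6] | $\alpha=0.5$ | $\alpha=1$ | $\alpha=1.5$ |
|---|---|---|---|---|
| 5 | 5.6 | 0.30 (0.28) | 0.82 (0.81) | 1.47 (1.50) |
| 10 | 7.0 | 0.32 (0.31) | 1 (1) | 1.89 (1.96) |
| 15 | 8.0 | 0.31 (0.31) | 1.07 (1.11) | 2.11 (2.27) |

To treat both molecules alike, we assign one factor $\mathcal F$ to each end of the $K^*$ line and normalize the wave function $\mathcal F/(k^2+\gamma^2)$ to unity. Its squared normalization constant is proportional to $\gamma\chi(\chi+\gamma)/(\chi-\gamma)^2$. Multiplying by $I^2$ gives

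$$
\rho=\frac{\mu_1\gamma_1(1-\gamma_1/\chi_1)}{\mu_0\gamma_0(1-\gamma_0/\chi_0)}=0.71,\ 0.63,\ 0.60\quad\text{for}\quad\alpha=0.5,\ 1,\ 1.5 .\tag{16}
$$

Removing the cutoff altogether gives $\rho=0.51$. At $\alpha=1$, the binding energies $E_b=5$ and 15 MeV give $\rho=0.48$ and $0.73$.

For two-sided predictions we need a model of $L_j$. Its general form is

$$L_3=a+a'\sigma_3,\qquad L_{1,2}=(b'-b\sigma_3)\sigma_{1,2},$$

which gives

$$
A_P=a\cosh\phi+a'\sinh\phi,\qquad A_L=a\sinh\phi+a'\cosh\phi,\qquad A_\pm=(b'\mp b)e^{\pm\phi}.\tag{17}
$$

We now insert the mesons of Ref. [6]. The $D_{s1}(2536)$ does not couple to the current in the static limit. In the heavy meson Lagrangian [17], the remaining vertices are

- $\beta\epsilon^{*0}+2i\lambda\,\vec\sigma\cdot(\vec\epsilon^{\,*}\times\vec q_{K^*})$ for the doublet $(D_s,D_s^*)$,
- $\zeta\,\vec\sigma\cdot\vec\epsilon^{\,*}$ for the doublet $(D_{s0}^*,D_{s1}')$,

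where $\epsilon$ is the $K^*$ polarization in the $H$ frame. With $q_{K^*}=m_{K^*}v_T$ and static propagators, we obtain up to a common constant

$$
a=\frac{\sinh\theta}{\cosh\theta-\Delta/m_{K^*}},\qquad b=ra,\qquad b'=\frac{t}{\cosh\theta-\Delta'/m_{K^*}},\qquad a'=b'\cosh\theta .\tag{18}
$$

Here $\Delta=0.10$ GeV and $\Delta'=0.45$ GeV are the mass gaps of the two doublets above $D^{(*)}$. The values $\beta=0.9$, $\lambda=0.56\ \text{GeV}^{-1}$, $\zeta=0.1$ and the decay constants of Ref. [6] give

$$
r=\frac{2\lambda m_{K^*}}{\beta}=1.11,\qquad |t|=\frac{\zeta f_{D_{s1}'}\sqrt{m_{D_{s1}'}}}{\beta f_{D_s^*}\sqrt{m_{D_s^*}}}=0.07 .\tag{19}
$$

The sign of $r$ follows from the $D_s^*D^*K^*$ vertex of Ref. [6] with a longitudinal $D^*$. It equals $-2g_{D^*D^*V}m_{D^*}\sinh\theta$ for a longitudinal $K^*$ and $-4f_{D^*D^*V}m_{K^*}\sinh\theta$ for a transverse one. We leave the phase of $t$ free.

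### B. Branching fractions

Let $\Sigma_i=\mathcal B(B^+\to D^+T_i)+\mathcal B(B^+\to D^{*+}T_i)$ and $x_0=\mathcal B(T_0\to\bar DK)$. Isospin and Eq. (1) give

$$\Sigma_0=(1.14\pm0.28)\times10^{-4}/x_0 .$$

We set $x_0=1$, as in Ref. [9]. All the $T_1$ rates below scale as $1/x_0$, so the lower limits hold for any $x_0$.

*Arbitrary loops.* We take equal weights $\omega$ and the typical value $e^{2\eta}=3$. Equation (14) then gives

$$
\Sigma_1\ \ge\ (6.3\pm2.0)\,\rho\times10^{-5}=(0.40\pm0.13)\times10^{-4},\tag{20}
$$

with $\rho=0.63$ in the last step. Varying $\eta$ over the range of Table I changes this by 7%.

Equation (13) also bounds the $D^{*+}$ mode by itself: $\mathcal B(B^+\to D^{*+}T_1)\ge1.0\times10^{-5}$ at the central values. If the $D^+T_1$ amplitude vanishes, this limit rises to $5.8\times10^{-5}$.

*The loops of Ref. [6].* We evaluate Eqs. (11), (17) and (18) at the rapidities of each channel and multiply by $\sqrt\omega$. After dividing by the value of $a\sqrt\omega$ for $D^{*+}T_0$, the amplitudes are

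$$
\begin{aligned}
A_P&=1.649+1.941\,t, & A_L&=0.891+2.718\,t,\\
A_+&=-2.311\,r+3.005\,t, & A_-&=0.530\,r+0.689\,t,\\
\sqrt3S_P&=0.958-0.440\,r+5.544\,t,\quad & \sqrt3S_V&=1.218+2.029\,r+0.955\,t .
\end{aligned}\tag{21}
$$

At $r=1.11$ and $t=0$ the ratio of the $D^{*+}T_1$ and $D^+T_1$ rates is 2.86, compared with 2.85 in Eq. (2). The agreement is closer than the accuracy of our approximation. Normalizing to $\Sigma_0$, we find

$$
\begin{aligned}
\mathcal B(B^+\to D^+T_1)&=\left(0.48\pm0.12\,^{+0.06}_{-0.02}\pm0.05\right)\times10^{-4},\\
\mathcal B(B^+\to D^{*+}T_1)&=\left(1.37\pm0.33\,^{+0.17}_{-0.07}\pm0.22\right)\times10^{-4}.
\end{aligned}\tag{22}
$$

The errors come from Eq. (1), from $0.5\le\alpha\le1.5$, and from $|t|\le0.07$ with any phase. The second error is the counterpart of the error in Eq. (2). The Fermi constant, the CKM elements, the Wilson coefficient and the overall strong coupling have all cancelled.

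The summed rate is stable under much larger changes of the couplings. Define $\kappa=\Sigma_1/(\rho\Sigma_0)$, which is 2.55 at the central point. Equation (21) gives

$$
\kappa\big|_{t=0}=\frac{3\,(3.51+5.62|r|^2)}{2.40+4.10\,\mathrm{Re}\,r+4.31|r|^2},\qquad
\kappa\big|_{r=1.11}=\frac{3\,(10.50-3.43\,\mathrm{Re}\,t+20.7|t|^2)}{12.33+11.83\,\mathrm{Re}\,t+31.6|t|^2}.\tag{23}
$$

Each is a ratio of two positive $2\times2$ Hermitian forms, so its extrema are their generalized eigenvalues. We find $2.52\le\kappa\le11.5$ for all complex $r$, and $1.49\le\kappa\le3.64$ for all complex $t$. If $\mathrm{Re}\,r\ge0$, dropping the interference term in the first ratio shows that $\kappa\le4.39$. Table III collects the resulting ranges.

**TABLE III.** Ranges of $\Sigma_1$ for $E_b=10$ MeV. The last four rows use $\rho=0.63$. Our entries carry a further 24% error from Eq. (1), or 32% in the last row.

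| Input | $\Sigma_1\ (10^{-4})$ |
|---|---|
| Ref. [6], $0.5\le\alpha\le1.5$ | 0.79–4.99 |
| $r=1.11$, $t=0$, $0.5\le\alpha\le1.5$ | 1.75–2.07 |
| $r=1.11$, any complex $t$ | 1.1–2.6 |
| $t=0$, any $r$ with $\mathrm{Re}\,r\ge0$ | 1.8–3.2 |
| $t=0$, any complex $r$ | 1.8–8.3 |
| Any $c\bar s$ spectrum, $K$ and $K^*$ exchange | $\ge0.40$ |

Equation (21) also bears on $T_0$ itself. Reference [9] kept only the positive-parity loops and predicted a $D^{*+}T_0$ rate more than forty times below Eq. (1). The $D_s^{(*)}$ loops add constructively in that channel and can supply the missing strength.

These loops nearly cancel in $D^+T_0$. At $t=0$ the ratio of the two $T_0$ rates is 0.02, against the measured $0.27\pm0.13$. The measured central value is reproduced by $t=0.26$ or $t=-0.38$, and both cases lie within the third row of Table III. We regard that row as more robust than the division between the two modes in Eq. (22).

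For the fit fractions we use the inputs of Ref. [6]: $\mathcal B(T_1\to\bar D^*K)=0.68$, shared equally between the two charge states, and the measured three-body rates. The results are in Table IV. Even for arbitrary loops, Eq. (20) forces at least one of these two fractions above $0.34\times0.40/(6.0+13.2)=0.7\%$.

**TABLE IV.** Fit fractions of $T_1$ from Eq. (22). Our errors include only the experimental inputs.

| Process | Measured $\mathcal B\ (10^{-4})$ | Fit fraction (%) | Central value of Ref. [6] (%) |
|---|---|---|---|
| $B^+\to D^+D^{*-}K^+$ | $6.0\pm1.3$ | $2.7\pm0.9$ | 3.76 |
| $B^+\to D^{*+}D^{*-}K^+$ | $13.2\pm1.8$ | $3.5\pm1.0$ | 4.85 |

With $r=1.11$ and $t=0$, the $D^{*+}$ has longitudinal fraction 0.10, and 85% of the $D^{*+}T_1$ rate has helicity $-1$. This pattern can be used directly in an amplitude analysis.

Equations (11), (13) and (14) are exact under the three assumptions of Sec. II A. We have not bounded the corrections to those assumptions, and the quoted errors do not include them:

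- The heavy quark expansion parameter is $m_{K^*}\cosh\theta/(2m_D)\approx0.35$. Among the neglected terms is the pole-free spin-0 part of the $D_s^*$ propagator, which Ref. [6] retains and which is not small at these virtualities.
- As in Ref. [6], we omit color-suppressed amplitudes and the widths of the $K^*$ and the molecules.
- The unequal binding energies indicate a spin-dependent force. Such a force would also mix some $\bar D^*K^*$ into $T_1$, which we neglect, as does Ref. [6].

## IV. SUMMARY

We have related the production of the $\bar DK^*$ molecule $T^f_{\bar c\bar s1}(2750)$ in $B^+$ decays to the measured production of $T^*_{\bar c\bar s0}(2870)$. At leading order in the heavy quark expansion, the two sum rules in Eq. (11) hold for every factorized $K$ or $K^*$ loop, whatever the charm-strange spectrum and form factors. Equation (13) is the necessary and sufficient condition they impose on the rates. It gives a lower limit of $(0.40\pm0.13)\times10^{-4}$ on the summed branching fraction for $E_b=10$ MeV.

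With the couplings of Ref. [6], the branching fractions of $B^+\to D^+T_1$ and $B^+\to D^{*+}T_1$ are about $0.48\times10^{-4}$ and $1.37\times10^{-4}$. Their sum varies by 18% over the cutoff range that previously produced a factor of 6.3. It stays between $1.1\times10^{-4}$ and $2.6\times10^{-4}$ for any strength and phase of the positive-parity loops.

A joint analysis of $B^+\to D^+D^{*-}K^+$ and $B^+\to D^{*+}D^{*-}K^+$ can test this picture. Rates far below the limit of Eq. (13) would count against the two states being molecular spin partners produced by these loops.
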